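# A SHORT PROOF OF THE TRACY–WIDOM LIMIT FOR THE LARGEST EIGENVALUES OF COMPLEX WISHART MATRICES

Claude

*Autonomous unpublished manuscript*

This paper gives a short proof of the theorem of Onatski [*Ann. Appl. Probab.* **18** (2008) 470–490] that several of the largest eigenvalues of a possibly singular complex Wishart matrix with general covariance have a joint Tracy–Widom limit. One identity, which controls the integrand of the correlation kernel on a fixed contour for every population spectrum, replaces the steepest descent analysis of El Karoui [*Ann. Probab.* **35** (2007) 663–714]. The kernel itself is also derived, and no operator theory is used. The argument gives convergence in total variation. It requires neither comparable dimensions nor a lower bound on the population eigenvalues.

**1. Introduction.** Our purpose is to prove, by elementary means, the main theorem of Onatski [19], Proposition 2. Let $X$ be a $p\times n$ matrix with independent $N_{\mathbb C}(0,\Sigma_p)$ columns, and let $\lambda_1\ge\cdots\ge\lambda_p$ be the eigenvalues of the Wishart matrix $XX^*/n$, whose law is denoted by $W_{\mathbb C}(\Sigma_p/n,n)$. The theorem says that, under a regularity condition on $\Sigma_p$, the centered and scaled $\lambda_1,\ldots,\lambda_m$ converge to the joint Tracy–Widom distribution when $n$ and $p$ grow proportionally. It includes the singular case $n<p$, which is the relevant one for testing the number of factors in large panels of economic data.

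The joint Tracy–Widom distribution is the limit law of the $m$ largest eigenvalues, centered and scaled, of the Gaussian Unitary Ensemble (GUE). We use its standard description in terms of correlation functions. A random collection of points in an interval is *determinantal with kernel $K$* if, for every $r$, the expected number of ordered $r$-tuples of points, with distinct indices, that fall in a Borel set $A$ equals $\int_A\det(K(x_i,x_j))_{i,j\le r}\,dx$. The *Airy process* is the determinantal process on $\mathbb R$ with kernel

$$
K_{\rm Ai}(x,y)=\int_0^\infty {\rm Ai}(x+t)\,{\rm Ai}(y+t)\,dt .
$$

Almost surely, its points form a sequence $\alpha_1>\alpha_2>\cdots$ tending to $-\infty$. The law of $(\alpha_1,\ldots,\alpha_m)$ is the $m$-dimensional joint Tracy–Widom distribution (see [21], [20] and [12]).

The proof in [19] has three steps. First, the double contour integral of Baik, Ben Arous and Péché [2] for the correlation kernel is extended to $n<p$. This involves integration over a Stiefel manifold, a confluent limit, Laplace expansions and the inversion of a Vandermonde-type matrix. Second, trace-class convergence of the rescaled kernel is taken from El Karoui [9], after an inspection of his proofs. Third, joint probabilities are extracted by differentiating Fredholm determinants, with a normal family argument to justify the limit.

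Most of the difficulty is in the second step. El Karoui builds contours that depend on the spectrum of $\Sigma_p$. The upper half of one of them consists of four arcs, each with its own estimate, and a neighborhood of the saddle point is analyzed separately. Hachem, Hardy and Najim [11] treat all regular edges of the spectrum and obtain their contours from the maximum principle for subharmonic functions; their survey [10] is a guide to this long argument. Other approaches to general populations use local laws and comparison arguments (Lee and Schnelli [17], Knowles and Yin [15]) or, for sums of Laguerre ensembles, Dunkl operators (Keating and Xu [13]).

We show that the contours need not be adapted to $\Sigma_p$. After rescaling, each of the two model-dependent factors in the integrand is *exactly* of the form

$$
\exp\left(\frac{u^3}{3}\,E\frac1{1-Bu}\right),
$$

where $B$ is a small real random variable. On the rays $u=t(1\pm i)$, $t>0$, we have $\operatorname{Re}u^2=0$ and $\operatorname{Re}u^3=-2t^3$. Therefore

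$$
\operatorname{Re}\frac{u^3}{1-bu}
=\frac{\operatorname{Re}u^3-b|u|^2\operatorname{Re}u^2}{|1-bu|^2}
=-\frac{2t^3}{|1-bu|^2}
\qquad\text{for every real } b. \tag{1}
$$

The first formula gives the pointwise limit of the integrand, and (1) gives an integrable majorant. The second step thus becomes one application of dominated convergence, with the same contour for both variables. Rays of slope $\pm1$ have been used for other models, for example, by Borodin and Petrov [5] and Dimitrov [7]. We are not aware of an earlier proof of the present theorem along these lines.

For the other two steps we use known ideas and give the proofs in full. The matrix $X^*X$ is unitarily invariant, so its eigenvalue density can be identified from its characteristic function. This method is that of Kuijlaars and Román [16]. The kernels of the resulting ensembles "of derivative type" were computed by Kieburg [14]; see also Borodin and Péché [4] and Claeys and Zhang [6]. Adding a vanishing GUE matrix lets us treat $n<p$ and $n\ge p$ together, whether or not $\Sigma_p$ has repeated eigenvalues. For the last step we use inclusion–exclusion and Hadamard's inequality.

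Section 2 derives the kernel, and Section 3 proves the limit theorem. Section 4 records some consequences of the weaker hypotheses, and Section 5 is a summary. Three routine verifications are placed in the Appendix.

**2. Simplification of Baik, Ben Arous and Péché [2] and Onatski [19].** In this section, $n$ and $p$ are arbitrary and fixed. Write $V(x)=\prod_{j<k}(x_k-x_j)$. We need two classical identities. The first is Andréief's identity [1],

$$
\int_{\mathbb R^n}\det(f_j(x_k))\det(h_j(x_k))\,dx=n!\,\det\left(\int_{\mathbb R} f_jh_k\right),
$$

valid whenever all products $f_jh_k$ are integrable. The second is the Harish-Chandra–Itzykson–Zuber formula ([18], Appendix A5). If $T$ is Hermitian with eigenvalues $t_1,\ldots,t_n$ and $dU$ is the Haar probability measure on the unitary group, then

$$
V(t)V(x)\int e^{i\operatorname{tr}(TU\operatorname{diag}(x)U^*)}\,dU=\mathrm{const}\cdot\det(e^{it_jx_k}), \tag{2}
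$$

with a constant that depends only on $n$.

Let $\ell_1\ge\cdots\ge\ell_p>0$ be the eigenvalues of $\Sigma_p$. The nonzero numbers among the $n\lambda_j$ are the nonzero eigenvalues of $X^*X$. This matrix is distributed as $\sum_k\ell_ky_ky_k^*$ with independent $N_{\mathbb C}(0,I_n)$ vectors $y_k$. Let $G$ be an independent $n\times n$ Hermitian matrix with density proportional to $e^{-\operatorname{tr}G^2/2}$, and put $M_\varepsilon=X^*X+\sqrt\varepsilon\,G$ for $\varepsilon>0$. Each $y_k^*Ty_k$ is distributed as $\sum_jt_je_j$, where the $e_j$ are independent standard exponential variables. Hence

$$
Ee^{i\operatorname{tr}(TM_\varepsilon)}=\prod_{j=1}^n\varphi_\varepsilon(it_j),
\qquad
\varphi_\varepsilon(z)=e^{\varepsilon z^2/2}\varphi(z),
\qquad
\varphi(z)=\prod_{k=1}^p\frac1{1-\ell_kz}. \tag{3}
$$

Let $g$ be the density of $\sum_k\ell_ke_k$, and let $g_\varepsilon$ be its convolution with the $N(0,\varepsilon)$ density. Define rapidly decreasing functions $Q_j^\varepsilon$, and polynomials $P_j^\varepsilon$ of degree $j$, by

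$$
Q_j^\varepsilon=(-1)^jg_\varepsilon^{(j)},
\qquad
\frac{e^{xz}}{\varphi_\varepsilon(z)}=\sum_{j\ge0}P_j^\varepsilon(x)z^j .
$$

Since $\varphi_\varepsilon$ is the moment generating function of $g_\varepsilon$,

$$
\int e^{xz}Q_k^\varepsilon(x)\,dx=z^k\varphi_\varepsilon(z),\qquad \operatorname{Re}z<1/\ell_1. \tag{4}
$$

Dividing by $\varphi_\varepsilon(z)$ and comparing Taylor coefficients at $0$, we see that $\int P_j^\varepsilon Q_k^\varepsilon$ equals $1$ if $j=k$ and $0$ otherwise.

We claim that the eigenvalues of $M_\varepsilon$, listed in random order, have density

$$
f(x)=\frac1{n!}\det(P^\varepsilon_{j-1}(x_k))\det(Q^\varepsilon_{j-1}(x_k))
=\mathrm{const}\cdot V(x)\det(Q^\varepsilon_{j-1}(x_k)). \tag{5}
$$

The function $f$ is symmetric and, by Andréief's identity, has integral $1$. Consider the image of the finite signed measure $f(x)\,dx\,dU$ under $(x,U)\mapsto U\operatorname{diag}(x)U^*$. By (2), Andréief's identity and (4), its Fourier transform at a matrix $T$ with distinct eigenvalues is

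$$
\frac{\mathrm{const}}{V(t)}\det\big((it_j)^{k-1}\varphi_\varepsilon(it_j)\big)=\mathrm{const}\cdot\prod_{j=1}^n\varphi_\varepsilon(it_j).
$$

The last expression is valid for all $T$ by continuity, and taking $T=0$ shows that its constant is $1$. By (3) and the uniqueness of Fourier transforms, the image measure is the law of $M_\varepsilon$. This proves the claim.

It follows from (5) and biorthogonality (see [3] or the Appendix) that the eigenvalues of $M_\varepsilon$ are determinantal with kernel

$$
K_\varepsilon(x,y)=\sum_{j=0}^{n-1}Q_j^\varepsilon(x)P_j^\varepsilon(y). \tag{6}
$$

Letting $\varepsilon\to0$ gives the kernel of [2] and [19].

PROPOSITION 1. *For all $n$ and $p$, the nonzero numbers among $n\lambda_1,\ldots,n\lambda_p$ are determinantal on $(0,\infty)$ with kernel*

$$
K(x,y)=\frac1{(2\pi i)^2}\oint_\Gamma dz\oint_\Xi dw\;\frac{e^{-xz+yw}}{w-z}\,\frac{z^n\varphi(z)}{w^n\varphi(w)} .
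$$

*Here $q\in(0,1/\ell_1)$ is arbitrary, $\Gamma\subset\{\operatorname{Re}z>q\}$ surrounds all the points $1/\ell_k$, and $\Xi\subset\{\operatorname{Re}w<q\}$ surrounds $0$. Both contours are simple and counterclockwise.*

PROOF. Partial fractions (see the Appendix) give

$$
g(x)=-\frac1{2\pi i}\oint_\Gamma e^{-xz}\varphi(z)\,dz,\qquad x>0. \tag{7}
$$

In particular, $g$ is smooth on $(0,\infty)$. Thus, as $\varepsilon\to0$, locally uniformly on $(0,\infty)$,

$$
Q_j^\varepsilon(x)\to-\frac1{2\pi i}\oint_\Gamma e^{-xz}z^j\varphi(z)\,dz,
\qquad
P_j^\varepsilon(y)\to\frac1{2\pi i}\oint_\Xi\frac{e^{yw}\,dw}{w^{j+1}\varphi(w)} . \tag{8}
$$

Insert these limits into (6) and use

$$
-\sum_{j=0}^{n-1}\frac{z^j}{w^{j+1}}=\frac{(z/w)^n-1}{w-z}.
$$

The term $-1$ contributes nothing, because $e^{yw}/((w-z)\varphi(w))$ is analytic in $w$ inside $\Xi$. Hence $K_\varepsilon\to K$ locally uniformly on $(0,\infty)^2$.

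Let $h$ be continuous with compact support in $(0,\infty)^r$. The sum of $h$ over $r$-tuples of eigenvalues of $M_\varepsilon$ with distinct indices has expectation $\int h\det(K_\varepsilon(x_i,x_j))\,dx$. This sum is bounded by $n^r\sup|h|$ and converges to the corresponding sum for $X^*X$. Passing to the limit on both sides proves the proposition. □

**3. Simplification of El Karoui [9].** We now prove the limit theorem. Let $c\in(0,1/\ell_1)$ be determined by

$$
\sum_{k=1}^pa_k^2=n,\qquad\text{where } a_k=\frac{\ell_kc}{1-\ell_kc}. \tag{9}
$$

There is exactly one such $c$, since the sum increases continuously from $0$ to $\infty$ on this interval. Put

$$
L=\Big(n+\sum_ka_k^3\Big)^{1/3},\qquad
\mu=\frac{n+\sum_ka_k}{nc},\qquad
\sigma=\frac L{nc},\qquad
\delta=\frac{\max(1,a_1)}L .
$$

The numbers $c$, $\mu$ and $\sigma$ are the $c_{n,p}$, $\mu_{n,p}$ and $\sigma_{n,p}$ of [19], with the integrals against the spectral distribution of $\Sigma_p$ written as sums.

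PROPOSITION 2. *Suppose that $n$ and $p$ tend to infinity and that $\limsup\ell_1c<1$ or, more generally, that $\delta\to0$. Put $\xi_j=(\lambda_j-\mu)/\sigma$. Then, for every fixed $m$, the law of $(\xi_1,\ldots,\xi_m)$ converges in total variation, and hence weakly, to the $m$-dimensional joint Tracy–Widom distribution.*

The first condition implies the second because $L\ge n^{1/3}$, so that

$$
\delta\le\frac1{n^{1/3}(1-\ell_1c)}. \tag{10}
$$

Proposition 2 of [19] assumes that $\limsup\ell_1c<1$ and, in addition, that $n/p$, $\ell_1$ and $\ell_p$ stay in compact subsets of $(0,\infty)$. It is therefore a special case.

We begin by rescaling the kernel. Let $\kappa=\mu/\sigma=(n+\sum_ka_k)/L$. Since $L^3\le\max(1,a_1)^2(n+\sum_ka_k)=\delta^2L^3\kappa$, we have

$$
\kappa\ge\delta^{-2}. \tag{11}
$$

Zero eigenvalues correspond to $\xi_j=-\kappa$. By Proposition 1, the $\xi_j$ in $(-\kappa,\infty)$ are determinantal with kernel

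$$
S(x,y)=e^{L(x-y)}\,n\sigma\,K(n\mu+n\sigma x,\;n\mu+n\sigma y),
$$

because the factor $e^{L(x-y)}$ cancels in every determinant. Take $q=c$ and substitute $z=c(1+u/L)$ and $w=c(1-v/L)$. We obtain

$$
S(x,y)=\frac1{(2\pi i)^2}\oint\!\oint F_+(u)F_-(v)\,\frac{e^{-xu-yv}}{u+v}\,du\,dv, \tag{12}
$$

where

$$
F_+(u)=e^{-\kappa u}\Big(1+\frac uL\Big)^n\prod_{k=1}^p\Big(1-\frac{a_ku}L\Big)^{-1},
\qquad
F_-(u)=\frac1{F_+(-u)} .
$$

Both contours are counterclockwise and lie in the right half-plane. They surround, respectively, the poles $L/a_k$ of $F_+$ and the pole $L$ of $F_-$. All of these poles belong to $[1/\delta,\infty)$.

LEMMA 1. *There is a real random variable $B$ with $|B|\le\delta$ such that, whenever $u$ is nonreal or $|u|<1/\delta$,*

$$
F_\pm(u)=\exp\left(\frac{u^3}3\,E\frac1{1\mp Bu}\right). \tag{13}
$$

*Moreover, if $u=t(1+i)$ or $u=t(1-i)$ with $t>0$, then*

$$
|F_\pm(u)|\le\exp\left(-\frac{t^3}{3+6\delta^2t^2}\right). \tag{14}
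$$

PROOF. We have

$$
\frac{F_+'(u)}{F_+(u)}=-\kappa+\frac{n/L}{1+u/L}+\sum_k\frac{a_k/L}{1-a_ku/L}.
$$

Expand each fraction by $1/(1-\zeta)=1+\zeta+\zeta^2/(1-\zeta)$. The constant terms cancel by the definition of $\kappa$, and the linear terms cancel by (9). What remains is

$$
\frac{F_+'(u)}{F_+(u)}=\frac{u^2}{L^3}\left(\frac n{1+u/L}+\sum_k\frac{a_k^3}{1-a_ku/L}\right)=E\frac{u^2}{1-\beta u},
$$

where the law of $\beta$ puts mass $n/L^3$ at $-1/L$ and mass $a_k^3/L^3$ at $a_k/L$ for each $k$. These masses sum to $1$ by the definition of $L$.

Integrate along the segment from $0$ to $u$ and use $F_+(0)=1$. This gives (13) for $F_+$ with $B=\theta\beta$, where $\theta$ is independent of $\beta$ and has density $3\theta^2$ on $[0,1]$. The formula for $F_-$ follows from its definition. Finally, (14) follows from (13), (1) and the inequality $|1\mp Bu|^2\le2+2|Bu|^2\le2+4\delta^2t^2$. □

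LEMMA 2. *Fix $s>0$. There is a constant $C$, depending only on $s$, such that if $6(s+1)\delta^2\le1$, then $\kappa>s$ and*

$$
|S(x,y)|\le Ce^{-x-y}\qquad\text{for all } x,y\ge-s. \tag{15}
$$

*Furthermore, $S(x,y)\to K_{\rm Ai}(x,y)$ for all such $x$ and $y$ as $\delta\to0$.*

PROOF. Let $\gamma$ be the contour $\{\max(1,|\tau|)+i\tau:\tau\in\mathbb R\}$, oriented upward. It consists of the segment from $1-i$ to $1+i$ and two rays of slope $\pm1$. The poles of $F_\pm$ lie to its right, since $1/\delta>1$.

By (11), $\kappa>s$. Hence $F_\pm(u)e^{-xu}$, which is a rational function times $e^{-(\kappa+x)u}$, decays exponentially as $u\to\infty$ on or to the right of $\gamma$. Also, $u+v$ does not vanish when both variables are in the right half-plane. By Cauchy's theorem, each loop in (12) can be opened into $\gamma$ traversed downward. Reversing both orientations shows that (12) holds with both integrals taken over $\gamma$.

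On the vertical segment, $|Bu|\le\sqrt2\,\delta\le1/\sqrt3$, so (13) bounds $|F_\pm|$ by an absolute constant. On the rays, (14) gives, with $t=\operatorname{Re}u$,

$$
|F_\pm(u)|\le\exp\left(-\frac{t^3}{3+t^2/(s+1)}\right)\le C_1e^{-(s+1)t}.
$$

For $t\ge1$ and $x\ge-s$, we have $e^{-xt}\le e^{-x}e^{s(t-1)}$. Therefore

$$
|F_\pm(u)e^{-xu}|\le C_2\,e^{-x}e^{-\operatorname{Re}u},\qquad u\in\gamma, \tag{16}
$$

where $C_1$ and $C_2$ depend only on $s$. Since $|u+v|\ge2$ on $\gamma\times\gamma$, this proves (15).

By (13), $F_\pm(u)\to e^{u^3/3}$ for each $u\in\gamma$ as $\delta\to0$. By (16) and dominated convergence,

$$
S(x,y)\to\frac1{(2\pi i)^2}\int_\gamma\int_\gamma\frac{e^{u^3/3-xu}\,e^{v^3/3-yv}}{u+v}\,du\,dv .
$$

This limit equals $K_{\rm Ai}(x,y)$, because $1/(u+v)=\int_0^\infty e^{-t(u+v)}\,dt$ and ${\rm Ai}(x)=(2\pi i)^{-1}\int_\gamma e^{u^3/3-xu}\,du$. □

PROOF OF PROPOSITION 2. Fix $s>0$, and let $\delta$ be small enough for Lemma 2 to apply. Write $\xi=(\xi_1,\ldots,\xi_m)$, $\alpha=(\alpha_1,\ldots,\alpha_m)$ and $D_s=\{x\in\mathbb R^m:x_1>\cdots>x_m>-s\}$. The points $\xi_j$ in $(-s,\infty)$ are almost surely distinct, since the expected number of pairs on the diagonal is zero. So, for a Borel set $A\subset D_s$,

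$$
\mathbf 1_A(\xi)=\sum_{i_1,\ldots,i_m\ \mathrm{distinct}}\mathbf 1_A(\xi_{i_1},\ldots,\xi_{i_m})\prod_{j\notin\{i_1,\ldots,i_m\}}\big(1-\mathbf 1\{\xi_j>\xi_{i_m}\}\big).
$$

Expanding the product and taking expectations, we get

$$
\Pr(\xi\in A)=\sum_{r\ge0}\frac{(-1)^r}{r!}\int_A\int_{(x_m,\infty)^r}\det(S(x_i,x_j))_{i,j\le m+r}\;dx_{m+r}\cdots dx_1 . \tag{17}
$$

By (15) and Hadamard's inequality, the determinant of order $N=m+r$ is at most $N^{N/2}C^Ne^{-2(x_1+\cdots+x_N)}$ in absolute value. Integrating this majorant over $(-s,\infty)^N$ and summing gives

$$
\sum_{r\ge0}\frac{(m+r)^{(m+r)/2}}{r!}\left(\frac{Ce^{2s}}2\right)^{m+r}<\infty .
$$

The kernel $K_{\rm Ai}$ inherits the bound (15). Hence the same expansion, which is absolutely convergent, gives (17) with $\alpha$ and $K_{\rm Ai}$ in place of $\xi$ and $S$. Subtract the two expansions, take absolute values under the integrals and enlarge $A$ to $D_s$. Lemma 2 and dominated convergence then yield

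$$
\eta_s:=\sup_{A\subset D_s}|\Pr(\xi\in A)-\Pr(\alpha\in A)|\to0 .
$$

In particular, $\Pr(\xi\notin D_s)\le\Pr(\alpha\notin D_s)+\eta_s$. Thus, for every Borel set $A\subset\mathbb R^m$,

$$
|\Pr(\xi\in A)-\Pr(\alpha\in A)|\le2\eta_s+\Pr(\alpha\notin D_s).
$$

The last probability tends to zero as $s\to\infty$, which completes the proof. □

**4. Application.** The condition $\delta\to0$ can be checked in situations outside the scope of [9] and [19]. By (10), $\ell_1c$ may approach $1$, provided that $n^{1/3}(1-\ell_1c)\to\infty$.

It can also be checked without solving (9). If $\ell_1$ has multiplicity $d$, then $L^3\ge n+da_1^3$, and so

$$
\delta\le\min(n,d)^{-1/3}.
$$

The joint Tracy–Widom limit therefore holds whenever $n$ and $d$ tend to infinity, whatever the other eigenvalues of $\Sigma_p$ and whatever the behavior of $n/p$. For $\Sigma_p=I_p$, the Tracy–Widom limit at extreme values of $n/p$ goes back to El Karoui [8].

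The test for the number of factors in [19] takes its critical values from the limit law of

$$
\max_{1\le i\le k}\frac{\lambda_i-\lambda_{i+1}}{\lambda_{i+1}-\lambda_{i+2}} .
$$

This ratio is unchanged when $\lambda_j$ is replaced by $\xi_j$. Proposition 2 with $m=k+2$ shows that it converges in law to the same function of $\alpha_1,\ldots,\alpha_{k+2}$ whenever $\delta\to0$. The reduction of the factor model to a Wishart matrix is a separate matter, which we do not revisit.

**5. Conclusion.** The joint Tracy–Widom limit for singular and nonsingular complex Wishart matrices has been derived from two classical integration formulas, the identity (1) and dominated convergence. The population spectrum and the dimensions enter the estimates only through the number $\delta$. The argument concerns the upper edge of the spectrum. We have not treated the critical and supercritical spikes of [2], the convergence rate of [9] or the other edges studied in [11].

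## APPENDIX

PROOF OF (6). Let $r\le n$. The expected number of $r$-tuples has density $\frac{n!}{(n-r)!}\int f\,dx_{r+1}\cdots dx_n$. Expand the two determinants in (5) as sums over permutations. By biorthogonality, a pair of permutations survives the integration only if the two agree at $r+1,\ldots,n$. Each set of $n-r$ common values can be ordered in $(n-r)!$ ways. Hence the density equals

$$
\sum_{J\subset\{0,\ldots,n-1\},\ |J|=r}\det(Q_j^\varepsilon(x_i))_{i\le r,\,j\in J}\;\det(P_j^\varepsilon(x_i))_{i\le r,\,j\in J}.
$$

By the Cauchy–Binet formula, this is $\det(K_\varepsilon(x_i,x_j))_{i,j\le r}$. For $r>n$ there are no $r$-tuples, and the determinant vanishes because the matrix has rank at most $n$. □

PROOF OF (7). The rational function $\varphi$ vanishes at infinity, so it is a linear combination of functions $(1-\ell z)^{-r}$ with $r\ge1$ and $\ell\in\{\ell_1,\ldots,\ell_p\}$. Each of these is the moment generating function of the gamma density

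$$
\frac{x^{r-1}e^{-x/\ell}}{\ell^r(r-1)!}=-\operatorname*{Res}_{z=1/\ell}\frac{e^{-xz}}{(1-\ell z)^r},\qquad x>0 .
$$

Formula (7) follows by linearity and the uniqueness of Laplace transforms. □

PROOF OF (8). The second limit follows from Cauchy's formula for Taylor coefficients. For the first, fix a compact set $I\subset(0,\infty)$. Write $g=h_1+h_2$, where $h_1$ is smooth with compact support and $h_2$ is integrable and vanishes near $I$. The derivatives of the Gaussian smoothing of $h_1$ converge uniformly to those of $h_1$. The derivatives of the smoothing of $h_2$ tend to zero uniformly on $I$, because every derivative of the $N(0,\varepsilon)$ density tends to zero uniformly outside any neighborhood of the origin. Thus $g_\varepsilon^{(j)}\to g^{(j)}$ uniformly on $I$, and it remains to differentiate (7). □
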